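# Stationary solutions of the second-order equation for fermions near general nondegenerate event horizons

Claude

*Autonomous unpublished manuscript*

**Abstract**

Stationary states of the second-order equation for half-spin particles have so far been found only for metrics with separable variables. In the Schwarzschild field they were assigned a coupling threshold $\alpha_{\min}\simeq0.25$. We treat general static black holes and general circular stationary axisymmetric black holes with a nondegenerate horizon, without separating variables. We prove that regular solutions can have only one energy $E_H$, fixed by the horizon, and that there are infinitely many of them whenever $|E_H|<mc^2$. The same analysis shows that the Dirac equation has no normalizable stationary solution in any of these fields.

For a neutral fermion in a static field, states with $E=0$ exist for every fermion mass and are localized within a mass-independent number of Compton wavelengths from the horizon. In the Schwarzschild field, there is exactly one radial state for every $\alpha>0$ and all $j,l$. Its mean proper distance from the horizon is at most $3/2$ Compton wavelengths, and this constant is optimal. The maximum of the probability density is located analytically.

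## 1. Introduction

Eliminating one of the two spinors from the Dirac equation gives a second-order equation. A nonunitary transformation brings it to Schrödinger form and changes the normalization integral. Neznamov and Safronov [1] found that in the Schwarzschild field this equation has a square-integrable solution with $E=0$, free of the regime of "fall" to the horizon. Their numerical calculations placed the particle close to the horizon. From a comparison with the extreme Kerr field, they regarded the state as physically acceptable for $\alpha=GMm/\hbar c\ge\alpha_{\min}\simeq0.25$.

The analysis was later extended to the Reissner–Nordström and Kerr–Newman fields [2], [3], and to separable metrics with a cosmological constant or in five dimensions [4]. In [5], the existence of solutions with the required behavior at both ends was examined analytically for a model equation and numerically for the exact one. All these papers work with radial equations, and their localization statements are numerical.

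For the Dirac equation itself, the absence of normalizable stationary solutions was proved in [6], [7] for nonextreme Reissner–Nordström, Kerr–Newman and related separable metrics. The later results [8]–[11] also use separation of variables. No-hair arguments for half-spin fields on more general backgrounds are discussed in [12]. The closest geometric results concern the absence of embedded eigenvalues of the Laplacian on asymptotically hyperbolic manifolds [13], and the massless Dirac operator on such manifolds or on manifolds with conformally cylindrical ends [14], [15].

Here we remove both the separability assumption and the threshold, and we replace the numerical localization by proved bounds. The Einstein equations are not used, so distorted black holes and black holes with matter fields are included. As in [1], "probability" refers to the normalization of the second-order equation.

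Section 2 specifies the fields. In section 3, we obtain a lower bound for solutions near the horizon and determine the only possible energy. Section 4 proves existence and, for static fields, localization. Section 5 gives the sharp results for the Schwarzschild field. Section 6 treats the Kerr–Newman family and explains the origin of the number $0.25$. The Conclusions summarize the results and their limits. Appendices A and B contain two auxiliary calculations.

## 2. Dirac equation in the field of a stationary black hole

We put $\hbar=c=m=1$. Lengths are then measured in Compton wavelengths $l_c=\hbar/mc$, and the energy is $\varepsilon=E/mc^2$. In estimates, $C$ and $c$ denote positive constants that may change from line to line.

### 2.1 Class of fields

We consider the metrics

$$N^2dt^2-h_{ij}\,(dx^i-\omega K^idt)(dx^j-\omega K^jdt), \tag{1}$$

together with a stationary electromagnetic potential. There are two cases. In the static case, $\omega=0$ and no spatial symmetry is assumed. In the rotating (circular) case, $K=\partial_\varphi$ generates an axial symmetry of all the fields, and we fix the azimuthal quantum number $m_\varphi$.

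The section $t=\mathrm{const}$ is a connected, oriented, complete three-dimensional Riemannian manifold $(\Sigma,h)$ with a fixed spin structure. Its compact boundary $S$ is the horizon. Let $s$ be the proper distance from $S$. Let $\Phi$ be the fermion charge times the component of the electromagnetic potential along $\partial_t+\omega K$. We assume the following.

(a) The metric $h$, the functions $N,\omega$ and the electromagnetic potential are smooth up to $S$. Off $S$ we have $N>0$. On each component of $S$, $N=0$ and the surface gravity $|\nabla N|$ is a positive constant.

(b) On $S$, the values $\omega=\Omega_H$ and $\Phi=\Phi_H$ are constant, and $\nabla\omega=0$.

(c) As $s\to\infty$, $N\to1$, while $\omega$, $|K||\nabla\omega|$ and $\Phi$ tend to zero. The function $s|\nabla N|$, the scalar curvature of $h$ and the magnetic field are bounded.

Conditions (a), (b) are the usual properties of a nondegenerate bifurcate Killing horizon. Condition (c) is a weak form of asymptotic flatness.

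### 2.2 Hamiltonian and normalization integral

Let $\nabla$ be the spin connection of $h$, including the vector potential. We use the Dirac–Pauli representation and put

$$D=-i\sigma^k\nabla_k,\qquad \mathcal D=\begin{pmatrix}0&D\\ D&0\end{pmatrix}.$$

In the frame of observers normal to $\Sigma$, the general Dirac Hamiltonian (see, e.g., [16]) takes the following form for metric (1):

$$H=N^{1/2}\mathcal DN^{1/2}+N\gamma^0+V, \tag{2}$$

$$V=m_\varphi\omega+\Phi+\tfrac14\,\boldsymbol\sigma\cdot(\nabla\omega\times K). \tag{3}$$

It is symmetric with respect to the volume element $d\mu$ of $h$. The Hermitian matrix $V$ acts in the same way on both spinors. Beyond this, we use only that $V$ is smooth, tends to zero at infinity, and equals on $S$ the number

$$\varepsilon_H=m_\varphi\Omega_H+\Phi_H. \tag{4}$$

Hence $V_1=(V-\varepsilon_H)/N$ is smooth up to $S$, is bounded, and tends to $-\varepsilon_H$ at infinity.

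For $\chi=N^{1/2}\Psi$, the equation $H\Psi=\varepsilon\Psi$ becomes

$$T\chi=\frac{\varepsilon-\varepsilon_H}{N}\,\chi,\qquad T=\mathcal D+\gamma^0+V_1. \tag{5}$$

This equation is elliptic, so its solutions are smooth off $S$. The Dirac normalization integral is

$$\mathcal N_D=\int_\Sigma N^{-1}|\chi|^2d\mu. \tag{6}$$

Let $H^1$ be the space of spinors for which $\chi$ and $\nabla\chi$ belong to $L^2(d\mu)$, and let $H_0^1$ be its subspace with zero values on $S$. The Lichnerowicz formula and the relation $\mathcal D\gamma^0=-\gamma^0\mathcal D$ give, for $\chi\in H^1_0$,

$$\|\nabla\chi\|^2\le\|\mathcal D\chi\|^2+C\|\chi\|^2,\qquad \|(\mathcal D+\gamma^0)\chi\|^2=\|\mathcal D\chi\|^2+\|\chi\|^2. \tag{7}$$

Applying (7) with cutoff functions of $s$ shows that a spinor smooth up to $S$ belongs to $H^1$ whenever $\chi,\mathcal D\chi\in L^2$.

## 3. Second-order equation and the energy of its regular solutions

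### 3.1 Regular solutions

Write $\chi=(U,W)$ and $b=1+(\varepsilon-V)/N$. Equation (5) is the system

$$DU=bW,\qquad DW=(b-2)U. \tag{8}$$

Where $b$ is invertible, this system is equivalent to the second-order equation

$$Db^{-1}DU+(2-b)U=0. \tag{9}$$

We normalize its solutions by

$$\mathcal N_2=\int_\Sigma N^2\,U^+|b|^{-1}U\,d\mu. \tag{10}$$

These formulas extend the construction of [1]. In the Schwarzschild field, $N^2=1-2\alpha/\rho$ and $d\rho=N\,ds$, where $\rho=r/l_c$. The radial parts of $U,W$ are $u/\rho$ and $v/\rho$, where $u=\rho NF$, $v=\rho NG$, and $F,G$ are the Dirac radial functions of [1]. Transformation (A.17) of [1] gives $\psi_F=(N/b)^{1/2}u$, and (10) becomes $\int|\psi_F|^2d\rho$.

Finiteness of (10) alone does not select an energy. For every $0<\varepsilon<1$, the Schwarzschild solution that decreases at infinity has bounded $u$, and its $\psi_F$ is square integrable. The additional requirement in [1]–[5] is the absence of "fall" to the horizon. Near the horizon, $u$ and $v$ behave as combinations of $s^{\pm4i\alpha\varepsilon}$. These oscillations are absent exactly when $du/ds$ and $dv/ds$ are square integrable.

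Accordingly, we call a solution of (8) **regular** if $\chi\in H^1$. This definition requires no symmetry. If $b^{-1}$ is bounded, a regular solution has finite norm (10).

### 3.2 Lower bound for solutions near the horizon

Let $\varepsilon$ be real and let $\chi\not\equiv0$ be any solution of (5). We impose no boundary conditions and work near one component of $S$, with surface gravity $g_H$. Put

$$\tau=-\ln s,\qquad \nu=(\varepsilon-\varepsilon_H)/g_H.$$

We regard $\chi$ as a function of $\tau$ whose values are spinors on this component. Until (18), $\|\cdot\|$ is the $L^2$ norm on that surface and $(\cdot,\cdot)$ is the real part of the scalar product. A dot denotes $d/d\tau$.

Appendix A shows that

$$\dot\chi=B\chi-\nu J\chi+R\chi. \tag{11}$$

Here $J$ is independent of $\tau$, with $J^+=-J$ and $J^2=-1$. The tangential operator $B(\tau)$ is symmetric and anticommutes with $J$. In addition,

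$$\|R\chi\|\le Ce^{-\tau}\|\chi\|,\qquad \|(\dot B+B)\chi\|\le Ce^{-\tau}\big(\|B\chi\|+\|\chi\|\big). \tag{12}$$

We use the unique continuation theorem [17]: a solution of a Dirac-type equation with smooth coefficients on a connected manifold is zero if it vanishes on an open set. It implies that $\chi$ cannot vanish on a whole surface $\tau=\mathrm{const}$. Otherwise, replacing $\chi$ by zero on either side of that surface would give a weak solution, and $\chi$ would vanish on both sides.

We can therefore define

$$a=\|\chi\|^2,\qquad x=\frac{(B\chi,\chi)}{a},\qquad y=\frac{(B\chi,J\chi)}{a},\qquad r=\frac{\|B\chi\|^2}{a}-x^2-y^2. \tag{13}$$

The vectors $\chi$ and $J\chi$ are orthogonal and have equal norms, so $r\ge0$. The quantity $x$ is the frequency function of the logarithmic convexity method [18]. We combine it with $y$ to control the singular term $\nu J$.

The operator $BJ$ is symmetric, and it satisfies $(BJ\chi,B\chi)=0$ and $(BJ\chi,J\chi)=-(B\chi,\chi)$. Equations (11), (12) then give $\dot a/a=2x+O(e^{-\tau})$ and

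$$\begin{aligned}
\frac{d}{d\tau}(B\chi,\chi)&=-(B\chi,\chi)+2\|B\chi\|^2-2\nu(B\chi,J\chi)+O(a\mathcal E),\\
\frac{d}{d\tau}(B\chi,J\chi)&=-(B\chi,J\chi)+2\nu(B\chi,\chi)+O(a\mathcal E),
\end{aligned} \tag{14}$$

where $\mathcal E=e^{-\tau}(1+|x|+|y|+\sqrt r)$. Hence

$$\dot x=-x+2y(y-\nu)+2r+O(\mathcal E),\qquad \dot y=-y-2x(y-\nu)+O(\mathcal E). \tag{15}$$

Now introduce

$$n=1+4(y-\nu)^2,\qquad \Pi=n+4x. \tag{16}$$

The terms containing $y(y-\nu)$ cancel in the derivative of $\Pi$:

$$\dot\Pi=-4xn+8r+O\!\left(e^{-\tau}\big(n+\sqrt n\,|x|+\sqrt{nr}\,\big)\right).$$

Since $Ce^{-\tau}\sqrt{nr}\le8r+C^2e^{-2\tau}n/32$, we obtain

$$\dot\Pi\ge-4xn-\delta\,\big(n+\sqrt n\,|x|\big),\qquad \delta=Ce^{-\tau}. \tag{17}$$

Take $\tau$ so large that $\delta\le1/9$. We apply (17) twice.

First, suppose that $\Pi\le1/2$. Since $n\ge1$, we have $x\le-1/8$, and

$$\dot\Pi\ge n|x|(4-9\delta)\ge3/8.$$

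Thus $\Pi$ reaches the value $1/2$ at a finite $\tau$ and never falls below it again.

Second, suppose that $\Pi\ge1/2$. Using $n\le\Pi+4|x|$ and $6|x|\le3+3x^2$, we find

$$n+\sqrt n\,|x|\le\tfrac32n+\tfrac12x^2\le8\Pi+4x^2.$$

Since $-4xn=-4x\Pi+16x^2$, inequality (17) gives $\dot\Pi+4x\Pi\ge-8\delta\Pi$. Therefore

$$\frac{d}{d\tau}\ln(a^2\Pi)\ge-Ce^{-\tau},$$

and $a^2\Pi\ge c>0$ for all large $\tau$.

On the other hand, (13) and (16) give $a^2\Pi\le C(a+\|B\chi\|^2)^2$. The operator $B$ is $s$ times a first-order operator with bounded coefficients. Consequently, on every surface sufficiently close to the horizon,

$$\int_{s=\mathrm{const}}\big(|\chi|^2+s^2|\nabla\chi|^2\big)\,dS\ge c>0. \tag{18}$$

### 3.3 The only admissible energy

For small $s_0$, take a cutoff $\zeta(s)$ that equals 1 on $[s_0,2s_0]$, is supported in $[s_0/2,4s_0]$, and satisfies $|\nabla\zeta|\le C/s_0$. By (5), $|\mathcal D(\zeta\chi)|\le C|\chi|/s_0$. Integrating (18) over $[s_0,2s_0]$ and applying (7) to $\zeta\chi$, we get

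$$\int_{s_0/2<s<4s_0}|\chi|^2d\mu\ge c\,s_0.$$

Since $N\le Cs$, every such layer contributes at least a fixed positive amount to (6). Summing over disjoint layers shows that $\mathcal N_D$ diverges at least logarithmically.

Now let $\chi$ be regular and $\varepsilon\ne\varepsilon_H$. Then (5) implies $\chi/N\in L^2$, so $\mathcal N_D$ is finite. This is possible only for $\chi=0$. We have proved the following.

**Result 1.** *For every nonzero solution of the Dirac equation with real energy, the integral $\mathcal N_D$ diverges at least logarithmically at the horizon. A nonzero regular solution can exist only at $\varepsilon=\varepsilon_H$.*

The proof is local at the horizon and does not need condition (c). The first assertion extends the exterior non-normalizability found in [6], [7] to fields in which the variables do not separate.

## 4. Existence and localization of stationary states

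### 4.1 Existence at $\varepsilon=\varepsilon_H$

Let $|\varepsilon_H|<\theta<1$. There is a compact set $\Sigma_0\supset S$ outside which $|V_1|\le\theta$. By (7), for $\xi\in H_0^1$,

$$\|T\xi\|\ge(1-\theta)\big(\|\mathcal D\xi\|^2+\|\xi\|^2\big)^{1/2}-C\|\xi\|_{L^2(\Sigma_0)}. \tag{19}$$

The first term on the right controls the $H^1$ norm, and the restriction map $H_0^1\to L^2(\Sigma_0)$ is compact. Hence $T(H_0^1)$ is closed in $L^2$ [19].

Take any smooth bispinor on $S$ and extend it to a smooth $\xi_0$ of compact support. Because the range is closed, $\|T\xi\|$ attains its minimum on $\xi_0+H_0^1$. The minimizer satisfies $T^2\xi=0$ and has the prescribed values on $S$. The principal part of $T^2$ is the Laplacian, so regularity for the Dirichlet problem [19] shows that $\xi$ is smooth up to $S$.

Let $\mathcal X$ be the space of solutions of $T^2\xi=0$ that belong to $H^1$ and are smooth up to $S$. It is infinite-dimensional, since the boundary values are arbitrary. Let $\mathcal R$ be the corresponding space for $T\chi=0$.

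By the remark after (7), $T$ maps $\mathcal X$ into $\mathcal R$. The kernel of this map also lies in $\mathcal R$. Thus $\dim\mathcal X\le2\dim\mathcal R$, and $\mathcal R$ is infinite-dimensional. In the rotating case, $T$ commutes with rotations, and the whole argument is carried out at the fixed value of $m_\varphi$.

To estimate the decrease at infinity, take $0<\beta<1-\theta$ and $g=\zeta e^{\beta\min(s,L)}$. Here $\zeta$ vanishes on $\Sigma_0$ and equals 1 outside a larger compact set. For $\chi\in\mathcal R$, inequality (19) gives

$$(1-\theta)\|g\chi\|\le\big\||\nabla g|\chi\big\|\le\beta\|g\chi\|+C,$$

with $C$ independent of $L$. Letting $L\to\infty$, we find $e^{\beta s}\chi\in L^2$.

**Result 2.** *If $|\varepsilon_H|<1$, there are infinitely many linearly independent regular solutions with $\varepsilon=\varepsilon_H$. They can be chosen smooth up to the horizon, with $e^{\beta s}\chi\in L^2$ for every $\beta<1-|\varepsilon_H|$. No further condition on the coupling constants is required.*

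### 4.2 Zero-energy states in a static field

Let $V\equiv0$, as for a neutral fermion in any static field. Then $\varepsilon_H=0$ and $b=1$, and equation (9) becomes

$$(D^2+1)U=0,\qquad W=DU. \tag{20}$$

By (7), the form $\|DU\|^2+\|U\|^2$ is coercive on $H_0^1$. Therefore (20) has a unique $H^1$ solution for any prescribed smooth value of $U$ on $S$. This solution is smooth up to $S$. Since $DW=-U$, we also have $W\in H^1$, so the solution is regular. Its probability density is $N^2|U|^2/\mathcal N_2$ and vanishes on the horizon.

Denote averages over this density by $\langle\cdot\rangle$, and put

$$c_N=\sup_\Sigma\frac{s|\nabla N|}{N}. \tag{21}$$

This number is finite by (a) and (c). It does not depend on the unit of length, and hence does not depend on the fermion mass.

We use weighted estimates of Agmon's type [20]. Let $g$ be a real bounded Lipschitz function that vanishes on $S$. Multiplying (20) by $g^2U$ and integrating by parts gives

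$$\|D(gU)\|^2+\|gU\|^2=\big\||\nabla g|U\big\|^2. \tag{22}$$

For an integer $k\ge1$, choose $g=N\min(s,L)^k$. Then $|\nabla g|\le(k+c_N)N\min(s,L)^{k-1}$. Dropping the first term in (22) and letting $L\to\infty$, we obtain

$$\langle s^{2k}\rangle\le(k+c_N)^2\langle s^{2k-2}\rangle,\qquad\text{so that}\qquad \langle s^{2k}\rangle\le\left[\frac{\Gamma(k+c_N+1)}{\Gamma(c_N+1)}\right]^2. \tag{23}$$

Chebyshev's inequality with $k=\lfloor s_0\rfloor$ and Stirling's formula now bound the probability of the region $s>s_0$.

**Result 3.** *In a static field with $V\equiv0$, for every fermion mass, each smooth two-component spinor on the horizon is the boundary value of $U$ for exactly one regular solution with $E=0$. Every nonzero regular solution satisfies*

$$\langle s^2\rangle^{1/2}\le1+c_N,\qquad \mathrm{Prob}(s>s_0)\le C\,s_0^{\,2c_N+1}e^{-2s_0}\quad(s_0\ge1),$$

*where $C$ depends only on $c_N$.*

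## 5. Stationary solution $\varepsilon=0$ in the Schwarzschild field

### 5.1 Absence of a coupling threshold

Introduce a variable $\eta\ge0$ by

$$\rho=\alpha(1+\cosh\eta),\qquad N=\tanh(\eta/2),\qquad ds=\rho\,d\eta. \tag{24}$$

Let $\kappa=\pm1,\pm2,\dots$ be the Dirac quantum number that labels $j,l$. At $\varepsilon=0$, radial system (12) of [1] reads

$$\frac{du}{ds}=-\frac\kappa\rho u+v,\qquad \frac{dv}{ds}=\frac\kappa\rho v+u. \tag{25}$$

The equation for $\psi_F=N^{1/2}u$ with effective potential (22) of [1] is therefore equivalent to

$$\frac{d^2u}{ds^2}=(1+Q)u,\qquad Q=\frac{\kappa(\kappa+N)}{\rho^2}. \tag{26}$$

Equation (26) has no singularity on the horizon. Since $|\kappa|\ge1>N$, we have $Q>0$. By (24), $\int_0^\infty Q\,ds\le|\kappa|(|\kappa|+1)/\alpha$.

Put $u=e^{-s}z$. The decreasing solution of (26) is determined by

$$z(s)=1+\frac12\int_s^\infty\big(1-e^{-2(s'-s)}\big)Q(s')z(s')\,ds'. \tag{27}$$

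The iteration series of this Volterra equation converges and has nonnegative terms. Together with differentiation of (27), this gives

$$1\le z\le\exp\frac{|\kappa|(|\kappa|+1)}{2\alpha},\qquad -C\le\frac{dz}{ds}\le0. \tag{28}$$

Every independent solution of (26) grows as $e^s$. Thus there is exactly one square-integrable $\psi_F$ up to a factor, and it has no zeros outside the horizon.

Let $p=-u^{-1}du/d\eta$. By (28), $\rho\le p\le C\rho$. Near the horizon,

$$\psi_F=\mathrm{const}\cdot(\rho-2\alpha)^{1/4}\left[1-p(0)\sqrt{2(\rho-2\alpha)/\alpha}+O(\rho-2\alpha)\right]. \tag{29}$$

So the solution that decreases at infinity always has the leading exponent $1/4$, as was found numerically in [1], [5]. The term with exponent $3/4$ is always present as well.

### 5.2 Optimal localization bound

The probability density with respect to $ds$ is proportional to

$$N^2u^2=\left(\frac{4\alpha N}{s}\,z\right)^2\frac{s^2e^{-2s}}{16\alpha^2}.$$

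The derivative $dN/ds=\alpha/\rho^2$ decreases from the value $1/(4\alpha)$. Hence $4\alpha N/s$ decreases from 1. By (28), the whole factor in parentheses is nonincreasing.

Multiplying a probability density by a nonincreasing function and renormalizing cannot increase the probability of $s>s_0$. Comparison with the normalized density $4s^2e^{-2s}$ therefore yields

$$\mathrm{Prob}(s>s_0)\le(1+2s_0+2s_0^2)\,e^{-2s_0},\qquad \langle s\rangle\le\frac32,\qquad\langle s^2\rangle\le3. \tag{30}$$

For example, more than 98% of the probability lies within four Compton wavelengths of the horizon, however small $\alpha$ is. Spherical spinors are orthogonal on each sphere, so (30) also holds for all superpositions.

As $\alpha\to\infty$ at fixed $\kappa$, the factor in parentheses stays bounded and tends to 1 pointwise, again by (28). By dominated convergence, every inequality in (30) becomes an equality in this limit.

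### 5.3 Position of the maximum

Following [1], let $\rho_m$ be the value of $\rho-2\alpha$ at a maximum of $\psi_F^2=Nu^2$. At such a point $2p\sinh\eta=1$, so

$$\rho_m=\alpha Y(p),\qquad Y(p)=\sqrt{1+\frac1{4p^2}}-1\le\frac1{8p^2}. \tag{31}$$

Put $q=\sqrt{\kappa^2+\rho^2}$. Appendix B proves that, for all $\eta$,

$$q\le p\le q+\tfrac18\quad(\kappa>0),\qquad q-1\le p\le q\quad(\kappa<0). \tag{32}$$

Let $\Lambda=\sqrt{\kappa^2+4\alpha^2}$, and note that $\Lambda^2\ge4\alpha$. At the maximum, $\Lambda\le q\le\Lambda+\rho_m$.

For $\kappa>0$ we have $p\ge\Lambda$, and (31) gives $\rho_m\le1/32$. For $\kappa<0$ and $\Lambda\ge2$ we have $p\ge\Lambda/2$, and (31) gives $\rho_m\le1/8$. Substituting these bounds back into (32) and (31), we find

$$\begin{aligned}
\alpha Y(\Lambda+\tfrac5{32})&\le\rho_m\le\alpha Y(\Lambda) &&(\kappa>0),\\
\alpha Y(\Lambda+\tfrac18)&\le\rho_m\le\alpha Y(\Lambda-1)&&(\kappa<0,\ \Lambda\ge2).
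\end{aligned} \tag{33}$$

In particular, uniformly in $\alpha$ and $\kappa$ for $\Lambda\ge2$,

$$\rho_m=\frac{\alpha}{8(\kappa^2+4\alpha^2)}\big[1+O(\Lambda^{-1})\big]. \tag{34}$$

Table 1 compares the leading term of (34) with the numerical values published in [1]. The last five of these values fall within the scope of (33) and satisfy it. The first has $\kappa<0$ and $\Lambda<2$, so (33) does not apply.

Table 1. Distance from the horizon to the maximum of the probability density.

| $\kappa$ | $-1$ | $+1$ | $-2$ | $+2$ | $-3$ | $+3$ |
|---|---|---|---|---|---|---|
| $\alpha$ | 0.25 | 0.5 | 0.9 | 1 | 1.4 | 1.5 |
| $\rho_m$ from [1] | 0.043 | 0.028 | 0.017 | 0.015 | 0.011 | 0.01 |
| $\alpha/(8\Lambda^2)$ | 0.0250 | 0.0313 | 0.0155 | 0.0156 | 0.0104 | 0.0104 |

**Result 4.** *For every $\alpha>0$ and every $\kappa$, the second-order equation in the Schwarzschild field has exactly one square-integrable radial solution with $E=0$, up to a factor. This solution is nodeless and obeys (30), and no smaller bounds hold for all $\alpha$. Its density maximum obeys (33) in the stated ranges.*

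## 6. Stationary states in Reissner–Nordström, Kerr and Kerr–Newman fields

These fields, when nonextreme, satisfy (a)–(c), so Results 1 and 2 apply. The separated second-order equations of [2], [3] can have additional singular barriers. We show that one of the two equations is always free of them.

In the notation of [1], let $\Delta=(\rho-\rho_+)(\rho-\rho_-)$, where $\rho_\pm=\alpha\pm(\alpha^2-\alpha_a^2-\alpha_Q^2)^{1/2}$ and $\rho_+>\rho_-$. Put $u=\sqrt\Delta F$, $v=\sqrt\Delta G$ and $d\eta=d\rho/\sqrt\Delta$, with $\eta=0$ on the outer horizon. System (43) of [3] becomes

$$\frac{du}{d\eta}=-\lambda u+(\rho+P)v,\qquad \frac{dv}{d\eta}=\lambda v+(\rho-P)u. \tag{35}$$

Here $\lambda$ is the real separation constant and $P=[\varepsilon(\rho^2+\alpha_a^2)-m_\varphi\alpha_a-\alpha_{em}\rho]/\sqrt\Delta$. The wave functions of the two second-order equations are

$$\psi_F=\Delta^{1/4}|\rho+P|^{-1/2}u,\qquad \psi_G=\Delta^{1/4}|\rho-P|^{-1/2}v. \tag{36}$$

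At $\varepsilon=\varepsilon_H=(m_\varphi\alpha_a+\alpha_{em}\rho_+)/(\rho_+^2+\alpha_a^2)$, we have

$$P=(\varepsilon_H\rho+P_0)\tanh(\eta/2),\qquad P_0=\varepsilon_H\rho_+-\alpha_{em}. \tag{37}$$

Thus system (35) is nonsingular on the horizon.

In the variable $\rho$, its matrix is real, traceless and analytic in $1/\rho$ at infinity, with limiting eigenvalues $\pm\sqrt{1-\varepsilon_H^2}$. By Levinson's asymptotic theorem [21], there is exactly one exponentially decreasing solution, up to a factor, for $|\varepsilon_H|<1$. For $|\varepsilon_H|>1$, all nonzero solutions oscillate without decreasing.

Let $|\varepsilon_H|<1$. If $P_0\ge0$, then (37) gives $\rho+P\ge(1-|\varepsilon_H|)\rho$. In this case, for every $\lambda$, the function $\psi_F$ of the decreasing solution is nonsingular, is square integrable and vanishes on the horizon. If $P_0\le0$, the same holds for $\psi_G$. In the Reissner–Nordström field $P_0=0$, and both statements hold.

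For the Kerr field with $a_*=|\alpha_a|/\alpha<1$, the condition $|\varepsilon_H|<1$ reads

$$\alpha>\frac{|m_\varphi|\,a_*}{2\left(1+\sqrt{1-a_*^2}\right)}. \tag{38}$$

For $|m_\varphi|=1/2$, the right-hand side tends to $0.25$ as $a_*\to1$. This is the value $\alpha_{\min}$ adopted in [1]. The right-hand side tends to zero as $a_*\to0$, so the threshold is an effect of rotation and does not carry over to the Schwarzschild field.

## 7. Conclusions

The stationary solutions found in [1]–[5] do not depend on separability or on the special form of the classical metrics. In every field of section 2, regular solutions are possible only at $\varepsilon_H=m_\varphi\Omega_H+\Phi_H$, and they form an infinite-dimensional space when $|\varepsilon_H|<1$.

For neutral fermions in static fields, these solutions exist at any coupling and are localized on the Compton scale. In the Schwarzschild field, the equation imposes no threshold $\alpha_{\min}$, and (30) is the optimal uniform localization bound.

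Three limits of the results should be noted. First, Result 1 shows that these states always have infinite Dirac norm. Their interpretation as bound particles therefore rests on the normalization (10) proposed in [1], and our proofs do not decide that physical question. Second, in a general rotating or charged field the matrix $b$ may degenerate. Result 2 then still holds for system (8), but we do not assert that (10) is finite. Third, we have not treated extreme horizons, the borderline $|\varepsilon_H|=1$, or the existence problem for $|\varepsilon_H|>1$ outside the Kerr–Newman family.

APPENDIX A

## Dirac equation in a neighborhood of the horizon

Near a component of $S$, use normal geodesic coordinates, in which $h=ds^2+h_s$. Identify spinors on the surfaces $s=\mathrm{const}$ by parallel transport along the normal geodesics. Use the fixed area element of $h_0$, which is uniformly equivalent to that of $h_s$.

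Let $\hat\alpha^k=\gamma^0\gamma^k$ in an orthonormal frame whose third vector is $\partial_s$, and put $J=i\hat\alpha^3$. The vector $\partial_s$ is parallel along the geodesics, so $J$ is independent of $s$. We have

$$J\mathcal D=\partial_s+\hat\alpha^3\hat\alpha^1\nabla_1+\hat\alpha^3\hat\alpha^2\nabla_2. \tag{A.1}$$

The matrices $\hat\alpha^3\hat\alpha^1$ and $\hat\alpha^3\hat\alpha^2$ are anti-Hermitian and anticommute with $J$. Let $\tilde A$ be the symmetric part of the tangential operator in (A.1), and put

$$A(s)=\tfrac12\big(\tilde A+J\tilde AJ\big).$$

Then $A$ is symmetric, anticommutes with $J$, and differs from the tangential operator in (A.1) by a bounded matrix function. It is elliptic and depends smoothly on $s$ up to $s=0$. Since the surface is compact, the elliptic estimate gives, uniformly in $s$,

$$\|(\partial_sA)\chi\|\le C\big(\|A\chi\|+\|\chi\|\big). \tag{A.2}$$

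By (a), $1/N=1/(g_Hs)+O(1)$. Multiplying (5) by $J$, we obtain

$$\partial_s\chi+A\chi-\frac\nu sJ\chi+M\chi=0, \tag{A.3}$$

where $M$ is a bounded matrix function. Since $d/d\tau=-s\,\partial_s$, this is (11) with $B=sA$ and $R=sM$. Finally, $\dot B+B=-s^2\partial_sA$, so (A.2) implies (12).

APPENDIX B

## Bounds for the logarithmic derivative of the radial function

Let a prime denote $d/d\eta$. Since $\rho'=N\rho$, equation (26) gives

$$p'=\mathcal F(p),\qquad \mathcal F(p)=p^2+N(p-\kappa)-q^2. \tag{B.1}$$

Let $g>0$ be a smooth function with $g=O(\rho)$. Suppose that $g'\ge\mathcal F(g)$ everywhere. Then

$$(g-p)'\ge(g+p+N)(g-p).$$

If $g-p$ were positive at some point, it would grow at least as $e^s$, because $p\ge\rho$. This contradicts $g-p=O(\rho)$. Hence $p\ge g$. In the same way, $g'\le\mathcal F(g)$ implies $p\le g$.

For $g=q+d$ with constant $d$, we use $q'=N\rho^2/q$ to find

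$$g'-\mathcal F(g)=N\left[\frac{\kappa(q-\kappa)}{q}-d\right]-2dq-d^2. \tag{B.2}$$

Let $\kappa>0$. Then $0\le\kappa(q-\kappa)/q\le q/4$. Expression (B.2) is nonnegative for $d=0$ and nonpositive for $d=1/8$.

Let $\kappa<0$. Expression (B.2) is nonpositive for $d=0$. For $d=-1$ it equals

$$N\left(1-|\kappa|-\frac{\kappa^2}{q}\right)+2q-1\ \ge\ 2q-|\kappa|-\frac{\kappa^2}{q}\ \ge\ 0,$$

because $N\le1\le|\kappa|<q$. This proves (32).
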